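\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\prsum}{\mathop{{\sum}'}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\begin{flushleft}
MSC 11L05
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{A short proof of Korolev's estimate\\
for Kloosterman sums with multiplicative coefficients}
\end{center}

\textbf{Abstract.} Let $f$ be multiplicative, $|f|\le 1$ and $(a,q)=1$. We give a short
proof that
\[
\biggl|\,\prsum_{n\le x}f(n)e_q(an^{*}+bn)\biggr|\le\frac{101\,x}{\varepsilon\log q}
\]
for $x\gg q^{1/2+\varepsilon}$ and all large $q$. This contains a theorem of
M.A.~Korolev and removes the factor $\log\log q$ from it, which gives the best possible
order for $x\le q$. The sum is split exactly into bilinear forms, and one lemma
estimates all of them.

\bigskip
\textbf{\S 1. Introduction}
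\medskip

Throughout the paper $q\ge2$, $a$ and $b$ are integers with $(a,q)=1$, and $f$ is a
multiplicative function with $|f(n)|\le1$. We consider the sum
\[
S_q(x;f)=\prsum_{n\le x}f(n)e_q(an^{*}+bn),
\]
where $e_q(t)=e^{2\pi it/q}$, $nn^{*}\equiv1\pmod q$, and the dash restricts the
summation to $(n,q)=1$. As usual, $\tau$ is the divisor function and $p$ is a prime.

For $b=0$ and $q^{1/2+\varepsilon}\le x\le q$, K.~Gong and C.~Jia \cite{GJ} obtained the
bound $O(x/\sqrt{\log\log x})$. M.A.~Korolev \cite[Theorem 1]{K} then showed that, for
every $b$, fixed $0<\varepsilon<1/2$ and large $q$,
\begin{equation}\label{kor}
|S_q(x;f)|\le 562\,x\,\frac{\log\log q}{\varepsilon\log q},
\qquad q^{1/2+\varepsilon}\ll x\le q .
\end{equation}
Versions of his argument, with the sieve estimates quoted, were given for shifted
characters in \cite{GJK} and for trace functions in \cite{KS}. A general inequality of
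the same kind, based on Ramar\'e's identity, is due to B.~Green
\cite[Proposition 2.2]{G}.

All the arguments in \cite{K,GJK,KS,G} extract from $n$ a prime lying in an interval
$(X,Y]$. Three things must then be dealt with besides the bilinear forms: the integers
with no such prime, the integers with several of them, and the integers divisible by the
square of one. The first of these sets is discarded at the cost $x\log X/\log Y$, and
this is the source of the factor $\log\log q$.

Our purpose is to give a proof in which none of these steps occurs. We write every $n$
in exactly one way as a product $uv$ of coprime factors with $u$ small, and discard
nothing. Neither estimates for smooth numbers nor facts about the distribution of primes
are needed. The only deep result that we quote is, as in \cite{K}, the Weil--Estermann
bound for complete Kloosterman sums. The outcome is stronger than (\ref{kor}).

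\medskip
\textsc{Theorem 1.} \emph{Fix $0<\varepsilon<1/2$. If $q$ is large enough and
$x\gg q^{1/2+\varepsilon}$, then}
\[
|S_q(x;f)|\le\frac{101\,x}{\varepsilon\log q}.
\]

The same proof covers the shorter sums of \cite[Theorems 2--4]{K}. In the next three
statements $\gamma>0$ is fixed and $q$ is large in terms of $\gamma$. Each of them implies
the theorem with the same number in the arXiv version of \cite{K}.

\medskip
\textsc{Theorem 2.} \emph{Let $H=(\log\log q)^{1+\gamma}$. If $x\ge\sqrt q\,e^{H}$ and
$\tau(q)\le e^{H/4}$, then $|S_q(x;f)|\le200\,x/H$.}

\medskip
\textsc{Theorem 3.} \emph{If $x\ge\sqrt q\,(\log q)^{1+2\gamma}$ and
$\tau(q)\le(\log q)^{\gamma/4}$, then $|S_q(x;f)|\le100\,x/(\gamma\log\log q)$.}

\medskip
\textsc{Theorem 4.} \emph{Let $H=(\log\log\log q)^{1+\gamma}$. If $q$ is prime and
$x\ge\sqrt q\,(\log q)e^{H}$, then $|S_q(x;f)|\le200\,x/H$.}

\medskip
Theorems 5 and 6 of \cite{K}, on the special coefficients $\mu$ and $\tau_k$, rest on a
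different method and are not considered here.

The separate devices that we use are known. Splitting $n$ into its smooth and rough
parts is the basis of H.~Daboussi's convolution method \cite{D}. Multiplying the prime
factors of $n$ in increasing order until a threshold is reached goes back at least to
P.~Erd\H{o}s \cite{Er}, and is standard for exponential sums over smooth numbers
(see \cite{V,H}). The weight in Lemma 2 is A.~Selberg's \cite{S}. H.L.~Montgomery and
R.C.~Vaughan \cite{MV} combined Cauchy's inequality with an upper bound sieve to save a
full logarithm for linear phases. The correlation estimate of Lemma 1 and the dyadic use
of Cauchy's inequality also appear in \cite{GJ,K}. What we add is the way of combining
these devices in Lemmas 3 and 4.

\bigskip
\textbf{\S 2. Auxiliary assertions}
\medskip

Put $F(n)=e_q(an^{*}+bn)$ if $(n,q)=1$, and $F(n)=0$ otherwise. For $x\ge1$ let
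\[
W=\tau(q)\sqrt q\,\Bigl(\frac xq+1+\log q\Bigr),\qquad R=\frac xW,\qquad z=R^{1/11}.
\]
Thus $x=z^{11}W\ge z^{11}$. In this section we assume that $z\ge2$. We write $P^{+}(n)$
and $P^{-}(n)$ for the largest and the least prime factor of $n$, with $P^{+}(1)=1$ and
$P^{-}(1)=\infty$.

\medskip
\textsc{Lemma 1.} \emph{For positive integers $d,u_1,u_2$ with $u_1\ne u_2$, and for
$0<V\le x$,}
\[
\biggl|\sum_{v\le V,\;d\mid v}F(u_1v)\overline{F(u_2v)}\biggr|\le|u_1-u_2|^{1/2}\,W .
\]

\textsc{Proof.} The Weil--Estermann bound \cite{W,Es} states that for all integers $A,B$
\[
\biggl|\prsum_{k\bmod q}e_q(Ak^{*}+Bk)\biggr|\le\tau(q)\,(A,B,q)^{1/2}\sqrt q .
\]
We may assume $(du_1u_2,q)=1$, since otherwise every term vanishes. Set
$A=ad^{*}(u_1^{*}-u_2^{*})$ and $B=bd(u_1-u_2)$. The congruence
$u_1u_2(u_1^{*}-u_2^{*})\equiv u_2-u_1\pmod q$ gives $(A,q)\le|u_1-u_2|$. Our sum equals
\[
\prsum_{k\le V/d}e_q(Ak^{*}+Bk)=
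\sum_{-q/2<h\le q/2}\biggl(\frac1q\sum_{m\le V/d}e_q(-hm)\biggr)
\prsum_{k\bmod q}e_q\bigl(Ak^{*}+(B+h)k\bigr).
\]
The factor in large brackets has modulus at most $x/q$ for $h=0$, and at most $1/(2|h|)$
for $h\ne0$. These bounds add up to at most $x/q+1+\log q$. $\Box$

\medskip
By a \emph{weight} we mean a function $w(v)=\sum_{d\mid v}\rho_d\ge0$, where the $\rho_d$
are real, finitely many of them are non-zero, and $\sum_d|\rho_d|\le z^4$. For example,
the indicator function of the multiples of any given integer is a weight. We need one
other example, the Selberg sieve, and include its construction.

\medskip
\textsc{Lemma 2.} \emph{There is a weight $w$ such that $w(v)=1$ whenever $P^{-}(v)>z$,
and}
\[
\sum_{v\le V}w(v)\le\frac V{\log z}+z^4\qquad(V>0).
\]

\textsc{Proof.} Let
$c_l(v)=\sum_{h\bmod l,\,(h,l)=1}e_l(hv)=\sum_{d\mid(l,v)}d\mu(l/d)$ be Ramanujan's sum,
and put
\[
G=\sum_{l\le z}\frac{\mu^2(l)}{\varphi(l)},\qquad
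\lambda(v)=\frac1G\sum_{l\le z}\frac{\mu(l)}{\varphi(l)}\,c_l(v),\qquad w=\lambda^2 .
\]
Grouping the integers $n\le z$ by their squarefree kernel shows that
$G\ge\sum_{n\le z}1/n\ge\log z$. If $P^{-}(v)>z$, then $c_l(v)=\mu(l)$ for all $l\le z$,
so $w(v)=1$.

The second formula for $c_l$ gives $\lambda(v)=\sum_{d\mid v}\lambda_d$ with
$\sum_d|\lambda_d|\le\max_{l\le z}\sum_{d\mid l}d\le z^2$. Hence $w$ is a weight, with
$\rho_d=\sum_{[d_1,d_2]=d}\lambda_{d_1}\lambda_{d_2}$. By the first formula and
Parseval's identity, the mean value $\sum_d\rho_d/d$ of the periodic function $w$ equals
$G^{-2}\sum_{l\le z}\mu^2(l)/\varphi(l)=1/G$. Therefore
$\sum_{v\le V}w(v)=\sum_d\rho_d\lfloor V/d\rfloor\le V/G+z^4$. $\Box$

\medskip
\textsc{Lemma 3.} \emph{Let $w$ be a weight with $\sum_{v\le V}w(v)\le\kappa V$ for all
$V\ge x/z^2$. Let $U\ge1$, and let $\U$ be a set of integers in $[U,z^2]$. Then}
\[
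\sum_{v}w(v)\,\biggl|\sum_{u\in\U,\;u\le x/v}f(u)F(uv)\biggr|
\le4x\,\sqrt{\frac{\kappa(\kappa+z^{-2})}{U}} .
\]

\textsc{Proof.} Rounding $U$ up, we may take it to be an integer. For $M=2^jU\le z^2$,
$j\ge0$, let $T_M$ be the left side with $\U$ replaced by $\U_{(M)}=\U\cap[M,2M)$. This
set has at most $M$ elements, and only $v\le x/M$ contribute to $T_M$. By Cauchy's
inequality,
\[
T_M^2\le\frac{\kappa x}M\sum_{u_1,u_2\in\U_{(M)}}
\biggl|\sum_{v\le x/\max(u_1,u_2)}w(v)F(u_1v)\overline{F(u_2v)}\biggr| .
\]
The pairs with $u_1=u_2$ contribute at most $M\cdot\kappa x/M=\kappa x$ to the double sum.
For the other pairs we substitute $w(v)=\sum_{d\mid v}\rho_d$ and apply Lemma 1. Their
contribution is at most $M^2\cdot z^4\cdot M^{1/2}W\le z^9W=xz^{-2}$. Thus
$T_M^2\le x^2\kappa(\kappa+z^{-2})/M$. The lemma follows, because
$\sum_{j\ge0}2^{-j/2}<4$. $\Box$

\bigskip
\textbf{\S 3. Proofs of theorems 1--4}
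\medskip

All four theorems are special cases of the following estimate, which holds for every
modulus $q\ge2$.

\medskip
\textsc{Lemma 4.} \emph{If $R>1$, then $|S_q(x;f)|\le100\,x/\log R$.}

\medskip
\textsc{Proof.} The bound is trivial when $\log R\le100$, so we may assume $\log z>9$.
Let $r=p^{\nu}$ run over the prime powers with $p\le z$ and $\nu\ge1$. Define sets of
positive integers
\begin{align*}
\U_0&=\{u\le z^2:\ P^{+}(u)\le z\}, & \V_0&=\{v:\ P^{-}(v)>z\},\\
\U_r&=\{z^2/r<u\le z^2:\ P^{+}(u)<p\}, & \V_r&=\{rm:\ P^{-}(m)>p\}.
\end{align*}
Every $n\ge1$ has exactly one representation $n=uv$ with $u\in\U_i$, $v\in\V_i$, where
$i$ is $0$ or one of the numbers $r$. To find it, list the prime powers $p^{\nu}\,\|\,n$
with $p\le z$ in increasing order of $p$. Starting from $1$, multiply them in turn for as
long as the product does not exceed $z^2$. Call the result $u$, and put $v=n/u$. If the
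list has been exhausted, take $i=0$. Otherwise the first unused factor $r$ satisfies
$ur>z^2$, and we take $i=r$. Conversely, if $u\in\U_i$ and $v\in\V_i$, then this procedure
applied to $uv$ returns $i$, $u$ and $v$. This proves uniqueness.

In each case $(u,v)=1$, so $f(uv)=f(u)f(v)$. Consequently
\[
|S_q(x;f)|\le S_0+\sum_rS_r,\qquad
S_i=\sum_{v\in\V_i}\,\biggl|\sum_{u\in\U_i,\;u\le x/v}f(u)F(uv)\biggr| .
\]
We bound each $S_i$ by Lemma 3, using a weight which equals $1$ on $\V_i$.

For $S_0$ take the weight of Lemma 2 and $U=1$. Since $x/z^2\ge z^9$, we may choose
$\kappa=1/\log z+z^{-2}$. This gives
\[
S_0\le4x(\kappa+z^{-2})=\frac{4x}{\log z}+\frac{8x}{z^2}.
\]

For $S_r$ take the indicator function of the multiples of $r$, with $\kappa=1/r$ and
$U=\max(1,z^2/r)$. Both $\kappa^2/U$ and $\kappa z^{-2}/U$ are at most $1/(rz^2)$, so
$S_r\le6x/(z\sqrt r)$. Hence
\[
\sum_rS_r\le\frac{6x}z\sum_{p\le z}\frac1{\sqrt p-1}
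\le\frac{6x}z\sum_{n\le z}\frac4{\sqrt n}\le\frac{48x}{\sqrt z}.
\]

Finally, $\log z>9$ implies $\sqrt z>10\log z$, and therefore
\[
|S_q(x;f)|\le\frac{4x}{\log z}+\frac{49x}{\sqrt z}\le\frac{9x}{\log z}
=\frac{99x}{\log R}.\qquad\Box
\]

To deduce the theorems, write
\[
\frac1R=\frac{\tau(q)}{\sqrt q}+\frac{\tau(q)\sqrt q\,(1+\log q)}{x}.
\]
Since $\tau(q)=q^{o(1)}$, the first term is $q^{-1/2+o(1)}$. In Theorem 1 the second term
is at most $q^{-\varepsilon+o(1)}$. Thus $\log R\ge\frac{100}{101}\,\varepsilon\log q$ for
large $q$, and Lemma 4 gives the assertion.

In Theorems 2, 3 and 4 the second term is at most
\[
(1+\log q)e^{-3H/4},\qquad 2(\log q)^{-7\gamma/4},\qquad 4e^{-H},
\]
respectively. For large $q$ it follows that $\log R$ is at least $H/2$,
$\gamma\log\log q$ and $H/2$ in the three cases, and Lemma 4 again applies. $\Box$

\medskip
We end by noting that, for fixed $\varepsilon$ and $q^{1/2+\varepsilon}\le x\le q$, the
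order of the bound in Theorem 1 cannot be reduced. The example is the usual one
(compare \cite[\S 7]{MV}). Put $f(p)=\overline{F(p)}$ for $x/2<p\le x$, and let $f$ vanish
at all other prime powers. For large $q$ at most one of these primes divides $q$, so
\[
|S_q(x;f)|\ge\pi(x)-\pi(x/2)-2\gg\frac x{\log q}.
\]

\renewcommand{\refname}{\normalsize Bibliography}
\end{document}
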